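\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\Ak}{A_{\kappa}}
\newcommand{\Hk}{H_{\kappa}}
\newcommand{\vs}{\varsigma}
\newcommand{\rr}{\varrho}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\rad}{rad}
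\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Radial parts without slices]{Radial parts for polar representations:\\ a proof without slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a polar representation of a connected reductive group $G$. Bellamy, Levasseur, Nevins and Stafford proved that the twisted radial parts of the invariant differential operators on $V$ lie in a spherical rational Cherednik algebra $\Ak$. We give a short proof of their theorem. It works with principal symbols and invariant vector fields, and reads $\kappa$ off the polar part of a single operator. It needs no reduction to slice representations and no prior study of the rank one case.

Their formula for $\kappa$ and their surjectivity criteria are then deduced.
\end{abstract}

\maketitle
\tableofcontents

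\section{Introduction}\label{sec:intro}

All varieties and algebras in this note are defined over $\C$, and $G$ is a connected reductive group with Lie algebra $\g$.

Harish-Chandra \cite{HC} showed that the radial part of an invariant differential operator on $\g$, once suitably twisted, has no poles on the Cartan subalgebra. For other representations, symmetric spaces among them \cite{LS2}, the poles usually persist. Etingof and Ginzburg \cite{EG} found that such poles can be described by rational Cherednik algebras, and Levasseur \cite{Le} carried this out for representations with a one-dimensional quotient. The general theorem, which covers all polar representations and all twists, is due to Bellamy, Levasseur, Nevins and Stafford \cite{BLNS}. It underlies the study of invariant holonomic systems in \cite{BNS}. Our purpose is to give a simpler proof of it.

\subsection*{Polar representations}
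A finite dimensional $G$-module $V$ is \emph{polar} \cite{DK} if, for some $v_0\in V$ with closed orbit, the space $\h=\{v\in V:\g\cdot v\subseteq \g\cdot v_0\}$ has dimension $\dim V\git G$. The group $W=N_G(\h)/Z_G(\h)$ is then a finite reflection group on this \emph{Cartan subspace}, and restriction is an isomorphism $\rr\colon\C[V]^G\to\C[\h]^W$. Let $h\in\C[\h]^W$ be the discriminant and put $\delta=\rr^{-1}(h)$. Write $\h_{\reg}=(h\neq0)$ and $V_{\reg}=(\delta\ne0)$.

Let $\delta=\delta_1^{m_1}\cdots\delta_k^{m_k}$ be the factorisation into distinct irreducibles in $\C[V]$. As $G$ is connected, the $\delta_i$ are semi-invariants. So if $\tau\colon\g\to\dd(V)$ is the differential of the action, then $\tau(a)(\delta_i)=\chi_i(a)\delta_i$ for characters $\chi_i$ of $\g$. Given $\vs\in\C^k$, set
\[
\delta^\vs=\prod_i\delta_i^{\vs_i},\qquad \chi=\sum_i\vs_i\chi_i,\qquad \g_\chi=\{\tau(a)-\chi(a):a\in\g\}.
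\]
The \emph{radial parts map} $\rad_\vs\colon\dd(V_{\reg})^G\to\dd(\h_{\reg}/W)=\dd(\h_{\reg})^W$ is the algebra homomorphism given by
\begin{equation}\label{eq:rad}
\rad_\vs(D)(f|_\h)=\bigl(\delta^{-\vs}D(f\delta^\vs)\bigr)\big|_{\h_{\reg}}
\qquad\text{for } f\in\C[V_{\reg}]^G .
\end{equation}
The spherical subalgebra $\Ak(W)$ of a rational Cherednik algebra also lies in $\dd(\h_{\reg})^W$, through the Dunkl embedding. The result to be proved is \cite[Theorem~1.2]{BLNS}.

\begin{theorem}\label{thm:intro}
{\rm(Theorem~\ref{thm:existence}.)} Let $V$ be a polar representation of $G$ and let $\vs\in\C^k$. Then $\rad_\vs(\dd(V)^G)\subseteq\Ak(W)$ for some parameter $\kappa=\kappa(\vs)$. Moreover, $\rad_\vs$ induces a surjection
\[
\bigl(\dd(V_{\reg})/\dd(V_{\reg})\g_\chi\bigr)^G\twoheadrightarrow\dd(\h_{\reg})^W .
\]
\end{theorem}

The algebra $R=\rad_\vs(\dd(V)^G)$ contains $\C[\h]^W$, and we use only two further properties of it. First, it contains a locally ad-nilpotent operator $L$ whose symbol is the discriminant of $\h^*$. This forces all symbols of $R$ to be polynomial. Second, at the generic point of a reflecting hyperplane it contains every invariant vector field. If $z=0$ is the invariant equation of the hyperplane, these vector fields allow us to extract from $L$ an operator $z^{-1}b(z\partial_z)$ with $b\in\C[t]$. Comparing symbols shows that, locally, nothing more is needed to generate $R$. The roots of $b$ give $\kappa$.

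\subsection*{Earlier work}
The only proof of Theorem~\ref{thm:intro} known to us is that of \cite{BLNS}. It first treats one-dimensional quotients for possibly disconnected groups, using multivariable $b$-functions and the Gelfand--Kirillov dimension argument of \cite{Le}. It then transfers both the operators and the twist to slice representations. The local statements are glued by the centraliser construction of Bezrukavnikov and Etingof \cite{BE}, and surjectivity on $V_{\reg}$ comes from a theorem of Schwarz \cite{Sc}. None of these steps is needed here. About polar representations we use only the structure theory listed in Section~\ref{sec:polar}, which does not involve differential operators.

Several ideas are borrowed. From \cite{BLNS} we keep the plan of testing membership of $\Ak(W)$ one hyperplane at a time. Proposition~\ref{prop:local} is a form of \cite[Theorem~2.20]{BLNS}; our proof of it is modelled on the proof in \cite{BC1} that Dunkl operators preserve quasi-invariants. The use of ad-nilpotence to restrict a principal symbol goes back to the bispectral problem \cite{DG}, and is familiar for Calogero--Moser operators \cite{BEG,BC2}. Ad-nilpotence also drives the rank one argument of \cite{Le,BLNS}. Producing new invariant operators from $\C[V]^G$ and $(\Sym V)^G$ is in the spirit of Wallach \cite{Wa}. The global lifting of invariant vector fields from $\h$ to $V$ is studied in \cite{BFM}; we need to lift them only in codimension one, where this is elementary.

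\subsection*{Applications}
The proof of Theorem~\ref{thm:intro} occupies Sections~\ref{sec:cherednik}--\ref{sec:existence}. The last two sections are not needed for it. In Section~\ref{sec:parameter} we recover the rule of \cite{BLNS} for computing $\kappa$ from slices, and in Section~\ref{sec:surjectivity} the criteria of \cite[Theorem~1.3]{BLNS} for the image to be all of $\Ak(W)$.

\section{Spherical rational Cherednik algebras}\label{sec:cherednik}

In this section $W$ is any finite reflection group on a vector space $\h$ of dimension $n$. We give a criterion for a subalgebra of $\dd(\h_{\reg})^W$ to lie in a spherical algebra.

Let $\dd$ be the ring of differential operators on $\h$ with rational coefficients. The principal symbol of $P\in\dd$ is written $\sigma(P)\in\C(\h)\otimes\Sym\h$. For a subspace $M\subseteq\dd$, let $\gr M$ be the span of the symbols of its elements. Induction on the order shows that
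\begin{equation}\label{eq:gr}
\text{if } M\subseteq M' \text{ and } \gr M'\subseteq\gr M, \text{ then } M=M'.
\end{equation}

\begin{notation}\label{not:H}
Let $\calA$ be the set of reflecting hyperplanes. The pointwise stabiliser $W_H$ of $H\in\calA$ is cyclic, of order $\ell_H$ say. Choose a linear equation $x_H$ of $H$ and a basis $y_1,\dots,y_{n-1}$ of $(\h^*)^{W_H}$. Let $\xi_H,\eta_1,\dots,\eta_{n-1}$ be the dual basis of $\h$. When $H$ is fixed we write $\ell,x,\xi$ for $\ell_H,x_H,\xi_H$, so that $\xi=\sigma(\partial_x)$ and $\eta_i=\sigma(\partial_{y_i})$. Put
\[
z=x^\ell,\qquad\theta=z\partial_z=\ell^{-1}x\partial_x .
\]
Let $\tO_H\subset\C(\h)$ be the ring of functions with no pole along $H$, and let $\calO_H=\C(y)[z]_{(z)}$ be its ring of $W_H$-invariants. Write $\calV_H$ for the subalgebra of $\dd$ generated by $\calO_H$, the $\partial_{y_i}$ and $\theta$. For $b\in\C[t]$, let $B_H(b)$ be the algebra generated by $\calV_H$ and $z^{-1}b(\theta)$.
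\end{notation}

The discriminants of $\h$ and $\h^*$ are the $W$-invariants $h=\prod_Hx_H^{\ell_H}$ and $h^\vee=\prod_H\xi_H^{\ell_H}$. No two of the $\xi_H$ are proportional, so for each fixed $H$ we have
\begin{equation}\label{eq:hvee}
h^\vee=\sum_{j\ge1}c_j(\eta)\,\xi^{j\ell}=\sum_{j\geq1}z^{-j}c_j(\eta)\,(x\xi)^{j\ell}\qquad\text{with } c_1\neq0 .
\end{equation}
Fix homogeneous generators $f_1,\dots,f_n$ of $\C[\h]^W$.

\begin{lemma}\label{lem:jacobian}
{\rm(1)} The derivations $\partial/\partial f_i$ of $\C(\h)$ preserve $\C[\h_{\reg}]$ and each $\calO_H$.

{\rm(2)} The differentials $(df_i)_p$ span $\h^*$ if $p\in\h_{\reg}$. They span $(\h^*)^{W_H}$ if $H$ is the only reflecting hyperplane through $p$.
\end{lemma}

\begin{proof}
Up to a nonzero scalar, the Jacobian of the $f_i$ is $\prod_Hx_H^{\ell_H-1}$; see \cite[Chapter~9]{LT}. Their Jacobian with respect to $z,y_1,\dots,y_{n-1}$ therefore vanishes only on the hyperplanes other than $H$. Both claims follow, since $dz$ vanishes at the points of $H$.
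\end{proof}

\subsection*{The Dunkl embedding}
We use the conventions of \cite{BLNS}. A \emph{parameter} $\kappa$ is a family of scalars $\kappa_{H,i}$, for $H\in\calA$ and $i\in\mathbb Z/\ell_H\mathbb Z$, with $\kappa_{wH,i}=\kappa_{H,i}$ for $w\in W$. The Cherednik algebra $\Hk(W)\subseteq\dd(\h_{\reg})\rtimes W$ is generated by $\C[\h]$, $W$ and the Dunkl operators
\[
T_v=\partial_v+\sum_{H\in\calA}\frac{x_H(v)}{x_H}\,a_H\quad(v\in\h),\qquad\text{where}\quad
a_H=\sum_{i=0}^{\ell_H-1}\kappa_{H,i}\sum_{s\in W_H}\det(s)^i s .
\]
Let $\dd\rtimes W$ act on $\dd$ by $(Pw)\bullet Q=P\,w(Q)$. Thus $a\bullet1$ is the differential operator that agrees with $a$ on invariant functions. With $e=|W|^{-1}\sum_w w$, the \emph{spherical algebra} is
\[
\Ak(W)=e\Hk(W)e\bullet1\ \subseteq\ \dd(\h_{\reg})^W .
\]
We record the parameter by means of the polynomials
\begin{equation}\label{eq:bkappa}
b_{H,\kappa}(t)=(t+\kappa_{H,0})\prod_{i=1}^{\ell_H-1}\Bigl(t+\kappa_{H,i}+\frac i{\ell_H}-1\Bigr).
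\end{equation}
Every family of monic polynomials of degrees $\ell_H$ that is constant on the $W$-orbits in $\calA$ has this form.

\begin{proposition}\label{prop:local}
One has $\gr\Ak(W)=\C[\h\times\h^*]^W$. If $P\in\dd(\h_{\reg})^W$ lies in $B_H(b_{H,\kappa})$ for every $H\in\calA$, then $P\in\Ak(W)$.
\end{proposition}

\begin{proof}
Fix $H$, let $T=\partial_x+x^{-1}a_H$ and put
\[
M_H=\sum_{\beta,j}\tO_H\,(\partial_y^\beta T^j\bullet1)\ \subseteq\ \dd .
\]
The displayed generators have the distinct monomials $\eta^\beta\xi^j$ as symbols, so the symbols of $M_H$ have no pole along $H$. Now $T$ commutes with the $\partial_{y_i}$, and $W_H$ rescales $T$. For $g\in\tO_H$ we have $[T,g]\in\tO_HW_H$, because $x$ divides $s(g)-g$ for $s\in W_H$. Hence $M_H$ is stable under the $\bullet$-action of $\tO_H$, $W_H$, the $\partial_{y_i}$ and $T$.

From $T(x^j)=(j+\ell\kappa_{H,j})x^{j-1}$ we obtain, for $W_H$-invariant $Q\in\dd$,
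\[
xT\bullet Q=\ell(\theta+\kappa_{H,0})\,Q,\qquad T^\ell\bullet Q=\ell^\ell z^{-1}b_{H,\kappa}(\theta)\,Q .
\]
So $M_H^{W_H}$ is a left $B_H(b_{H,\kappa})$-module containing $1$, and $B_H(b_{H,\kappa})\subseteq M_H$.

Let $M=\dd(\h_{\reg})\cap\bigcap_HM_H$. The group $W$ permutes the $M_H$, so $M$ is stable under $W$, as well as under $\C[\h]$. For each $H$, the operator $T_v$ is a linear combination of $T$ and the $\partial_{y_i}$ plus an element of $\tO_HW$. Thus $T_v\bullet M\subseteq M_H$ for all $H$, and $M$ is an $\Hk(W)$-module. As $1\in M$, we get $\Ak(W)\subseteq M^W$.

The symbols of $M^W$ are invariant and have no poles, so they lie in $\C[\h\times\h^*]^W$. This space is spanned by the symbols of the elements $e\,g\,T_{v_1}\cdots T_{v_m}e\bullet1$ of $\Ak(W)$, where $g\in\C[\h]$. By \eqref{eq:gr}, $\Ak(W)=M^W$, and both assertions follow.
\end{proof}

\subsection*{Recognising subalgebras of $\Ak$}

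\begin{theorem}\label{thm:recognition}
Let $R$ be a subalgebra of $\dd(\h_{\reg})^W$ containing $\C[\h]^W$, and let $R_H=\calO_HR$ be the left $\calO_H$-module that it spans in $\dd$. Assume that
\begin{enumerate}
\item[(a)] there is $L\in R$ with $\sigma(L)=h^\vee$ such that $\ad L$ is locally nilpotent on $R$;
\item[(b)] for every $H\in\calA$, the module $R_H$ contains $\theta$ and the $\partial_{y_i}$.
\end{enumerate}
Then $R_H=B_H(b_H)$ for a unique monic polynomial $b_H$ of degree $\ell_H$. There is a parameter $\kappa$ with $b_{H,\kappa}=b_H$ for all $H$, and $R\subseteq\Ak(W)$ for every such $\kappa$.
\end{theorem}

\begin{proof}
Fix $H\in\calA$.

\smallskip
\emph{Step 1: the symbols of $R_H$ have no pole along $H$.} Suppose first that $P\in R$ and that $\sigma(P)$ has a pole of order $r\ge1$ along $H$. The Poisson bracket
\[
\{h^\vee,\sigma(P)\}=\frac{\partial h^\vee}{\partial\xi}\frac{\partial\sigma(P)}{\partial x}+\sum_i\frac{\partial h^\vee}{\partial\eta_i}\frac{\partial\sigma(P)}{\partial y_i}
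\]
has a pole of order exactly $r+1$, since $\partial h^\vee/\partial\xi$ is a nonzero polynomial in $\xi,\eta$ alone. In particular it is nonzero, and so it is the symbol of $[L,P]$. Repeating the argument gives $(\ad L)^j(P)\neq0$ for all $j$, contrary to (a).

Now let $g_1,\dots,g_{|W|}$ be a basis of the free $\C[\h]^W$-module $\C[\h]$. By Galois theory the matrix $(w(g_i))_{w,i}$ is nonsingular, so the $g_i$ are linearly independent over the $W$-invariant symbols. After left multiplication by a polynomial prime to $x$, any element of $R_H$ has the form $\sum g_iP_i$ with $P_i\in R$. The symbols of the terms of highest order cannot cancel, and the claim follows.

These symbols are also $W_H$-invariant, whence
\begin{equation}\label{eq:upper}
\gr R_H\ \subseteq\ \tO_H[\eta,\xi]^{W_H}=\calO_H[\eta,\,x\xi,\,\xi^\ell].
\end{equation}

\smallskip
\emph{Step 2: $R_H$ is a ring containing $\calV_H$.} In the coordinates $f_1,\dots,f_n$, the Leibniz rule for $P\in\dd$ and $g\in\C(\h)$ is the finite sum
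\[
Pg=\sum_\beta\frac1{\beta!}\,\frac{\partial^{|\beta|}g}{\partial f^\beta}\;(-\ad f_1)^{\beta_1}\cdots(-\ad f_n)^{\beta_n}(P).
\]
Since $f_i\in R$, Lemma~\ref{lem:jacobian}(1) gives $R\,\calO_H\subseteq\calO_HR$. So $R_H$ is a ring, and it contains $\calV_H$ by (b).

\smallskip
\emph{Step 3: the polynomial $b_H$.} Consider the subring $E=\dd(\C(y))\otimes\C[\theta]$ of $\calV_H$, and put
\[
I=\{Q\in E:z^{-1}Q\in R_H\}.
\]
This is a two-sided ideal of $E$, because $\dd(\C(y))$ commutes with $z$ and $\theta$ is central in $E$. The ring $\dd(\C(y))$ is simple with centre $\C$. Hence $I=E\,b_H(\theta)$, where $b_H\in\C[t]$ is monic or zero \cite[Lemma~9.6.9]{MR}.

Expand $L$ in the monomials $\partial_y^\beta\theta^j$. The coefficients are $W_H$-invariant, so they lie in $\C(y)(z)=\calO_H\oplus\bigoplus_{j\ge1}z^{-j}\C(y)$. Accordingly,
\[
L=L_0+z^{-1}Q_1+\dots+z^{-N}Q_N\qquad\text{with } L_0\in\calV_H,\ Q_j\in E .
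\]
The terms $z^{-j}Q_j$ lie in distinct eigenspaces of $\ad\theta$, and their sum lies in $R_H$. So each of them lies in $R_H$, and $Q_1\in I$. By \eqref{eq:hvee}, $\sigma(Q_1)=c_1(\eta)(x\xi)^\ell\neq0$. Since $b_H(\theta)$ divides $Q_1$ in $E$, it follows that $b_H\neq0$ and $\deg b_H\le\ell$. On the other hand, the symbol of $z^{-1}b_H(\theta)$ is a nonzero multiple of $x^{-\ell}(x\xi)^{\deg b_H}$, so $\deg b_H\ge\ell$ by Step~1.

Thus $B_H(b_H)$ is a subalgebra of $R_H$ whose symbols include $\calO_H$, the $\eta_i$, $x\xi$ and $\xi^\ell$. By \eqref{eq:upper} and \eqref{eq:gr}, it equals $R_H$. If also $R_H=B_H(b)$, then $b(\theta)\in I$, which gives uniqueness.

\smallskip
Finally, $w\in W$ carries $R_H$ to $R_{wH}$ and $B_H(b)$ to $B_{wH}(b)$, so $b_{wH}=b_H$. Hence a parameter $\kappa$ with $b_{H,\kappa}=b_H$ exists, and Proposition~\ref{prop:local} gives $R\subseteq\Ak(W)$.
\end{proof}

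\section{Background on polar representations}\label{sec:polar}

From now on $V$ is a polar representation of $G$, with Cartan subspace $\h$ and Weyl group $W$. We use the following three facts, which are collected in \cite[Section~3]{BLLT}.

\begin{enumerate}
\item[(P1)] The group $W$ is a finite reflection group on $\h$, and $\rr\colon\C[V]^G\to\C[\h]^W$ is an isomorphism \cite[Lemma~2.7, Theorems~2.9 and~2.10]{DK}.
\item[(P2)] There is a Hermitian inner product on $V$, invariant under a maximal compact subgroup of $G$, with an orthogonal $Z_G(\h)$-stable decomposition $V=\h\oplus\g\cdot\h\oplus U$. Every $Z_G(\h)$-invariant polynomial on $U$ is constant \cite[Lemma~2.1 and Corollary~2.5]{DK}.
\item[(P3)] Identify $\h^*$ with the annihilator of $\g\cdot\h\oplus U$ in $V^*$. Then $V^*$ is polar, with Cartan subspace $\h^*$ and Weyl group $W$ \cite[Proposition~3.2]{BLLT}. So restriction to $\h^*$ is an isomorphism $\rr^*\colon(\Sym V)^G\to(\Sym\h)^W$.
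\end{enumerate}

\begin{lemma}\label{lem:df}
If $f\in\C[V]^G$ and $v\in\h$, then $df_v$ lies in $\h^*\subseteq V^*$. Thus $df_v=d(\rr f)_v$.
\end{lemma}

\begin{proof}
The polynomial $u\mapsto f(v+u)$ on $U$ is $Z_G(\h)$-invariant, hence constant, so $df_v$ kills $U$. It also kills $\g\cdot v$, which equals $\g\cdot\h$ for $v$ in a dense open subset of $\h$. The claim follows for all $v\in\h$ by continuity.
\end{proof}

\section{The radial parts map: existence}\label{sec:existence}

In this section we check the two hypotheses of Theorem~\ref{thm:recognition} for the algebra $R=\rad_\vs(\dd(V)^G)$. Note that $R$ contains $\C[\h]^W$, since $\rad_\vs$ agrees with $\rr$ on $\C[V]^G$. For an operator of order at most $m$, let $\sigma_m$ denote its symbol in degree $m$.

\begin{lemma}\label{lem:symbol}
If $D\in\dd(V_{\reg})^G$ has order at most $m$, then so does $\rad_\vs(D)$, and $\sigma_m(\rad_\vs(D))$ is the restriction of $\sigma_m(D)$ to $\h_{\reg}\times\h^*$.
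\end{lemma}

\begin{proof}
Neither conjugation by $\delta^\vs$ nor restriction to invariant functions raises the order. For $f\in\C[V]^G$, the operator $(-\ad f)^m(D)$ is the function $v\mapsto m!\,\sigma_m(D)(v,df_v)$. The same formula holds on $\h$, so applying $\rad_\vs$ gives
\[
\sigma_m(\rad_\vs(D))\bigl(v,d(\rr f)_v\bigr)=\sigma_m(D)(v,df_v)\qquad\text{for } v\in\h_{\reg}.
\]
Now use Lemmas~\ref{lem:df} and~\ref{lem:jacobian}(2).
\end{proof}

Let $\Theta$ be the space of vector fields $\rad_0(X)$, where $X$ runs over the $G$-invariant polynomial vector fields on $V$. The twist is dealt with by the next lemma.

\begin{lemma}\label{lem:twist}
Each element of $\Theta$ equals $\rad_\vs(D)$ for some $D\in\dd(V)^G$ of order at most one. In particular, $\Theta\subseteq R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:symbol}, $\overline X=\rad_0(X)$ has polynomial coefficients. It is $W$-invariant, so its value at a point of $H$ is fixed by $W_H$ and is therefore tangent to $H$. Hence $\overline X(h)/h\in\C[\h]^W$, and so
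\[
\sum_im_i\frac{X(\delta_i)}{\delta_i}=\frac{X(\delta)}\delta\ \in\ \C[V].
\]
Only the $i$th summand can have a pole along $\delta_i=0$. Thus each $X(\delta_i)/\delta_i$ is a polynomial, and it is $G$-invariant. Take $D=X-\sum_i\vs_iX(\delta_i)/\delta_i$; then $\delta^{-\vs}D\delta^\vs=X$.
\end{proof}

\begin{lemma}\label{lem:fields}
{\rm(1)} The module $\C[\h_{\reg}]\Theta$ contains $\partial_v$ for all $v\in\h$.

{\rm(2)} For each $H\in\calA$, the module $\calO_H\Theta$ contains $\theta$ and the $\partial_{y_i}$.
\end{lemma}

\begin{proof}
Let $F\in(\Sym\h)^W$ be homogeneous of degree $m\geq1$, and use (P3) to write $F=\rr^*(\Delta)$. View $\Delta$ and $F$ as symmetric $m$-linear forms on $V^*$ and $\h^*$. For $g_1,\dots,g_{m-1}\in\C[V]^G$, the rule $g\mapsto\Delta(dg_1,\dots,dg_{m-1},dg)$ is an invariant polynomial vector field on $V$. By Lemma~\ref{lem:df}, $\Theta$ therefore contains all the vector fields
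\[
g\longmapsto F(df_{i_1},\dots,df_{i_{m-1}},dg).
\]

In case (1) let $\calO=\C[\h_{\reg}]$ and $q\in\h^*$. In case (2) let $\calO=\calO_H$ and $q\in(\h^*)^{W_H}$. Then $q\in\calO$, so $dq\in\sum_i\calO\,df_i$ by Lemma~\ref{lem:jacobian}(1). By multilinearity, $\calO\Theta$ contains the constant vector field
\[
g\longmapsto mF(q,\dots,q,dg)=\partial_v(g),\qquad\text{where } v=dF_q\in\h .
\]
Take $q$ generic and let $F$ vary. By Lemma~\ref{lem:jacobian}(2) for $(W,\h^*)$, the vectors $v$ span $\h$ in case (1) and $H$ in case (2). Finally, $\Theta$ contains the Euler field $\ell\theta+\sum y_i\partial_{y_i}$ of $\h$, which is the radial part of the Euler field of $V$. So $\theta\in\calO_H\Theta$.
\end{proof}

\begin{theorem}\label{thm:existence}
The algebra $R=\rad_\vs(\dd(V)^G)$ satisfies the hypotheses of Theorem~\ref{thm:recognition}, and so $R\subseteq\Ak(W)$ for some $\kappa$. The map $\rad_\vs\colon\dd(V_{\reg})^G\to\dd(\h_{\reg})^W$ is surjective on each step of the order filtration, and it factors through $\bigl(\dd(V_{\reg})/\dd(V_{\reg})\g_\chi\bigr)^G$.
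\end{theorem}

\begin{proof}
Let $\Delta\in(\Sym V)^G$ satisfy $\rr^*(\Delta)=h^\vee$. Regard it as a constant coefficient operator and put $L=\rad_\vs(\Delta)$. Then $\sigma(L)=h^\vee$ by Lemma~\ref{lem:symbol}. The map $\ad\Delta$ lowers the degree of the coefficients of any operator in $\dd(V)$, so it is locally nilpotent. This gives hypothesis (a). Hypothesis (b) follows from Lemmas~\ref{lem:twist} and~\ref{lem:fields}(2).

By Lemma~\ref{lem:fields}(1) and averaging over $W$, every invariant vector field on $\h_{\reg}$ lies in $\C[\h_{\reg}]^W\Theta$. By Lemma~\ref{lem:twist}, it lifts to an operator of order at most one in $\dd(V_{\reg})^G$. On the smooth affine variety $\h_{\reg}/W$, an operator of order $m$ is a sum of products of a function and at most $m$ vector fields. This proves surjectivity.

Lastly, $\g_\chi$ kills $\C[V_{\reg}]^G\delta^\vs$, so $\rad_\vs$ vanishes on $(\dd(V_{\reg})\g_\chi)^G$. The factorisation follows because taking $G$-invariants is exact.
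\end{proof}

This completes the proof of Theorem~\ref{thm:intro}.

\section{The radial parts map: the parameter}\label{sec:parameter}

Slices remain a convenient way to compute $\kappa$ in examples. In this section we identify the polynomial $b_H$ attached to $R$ with the $b$-function of a slice.

Let $p$ lie on $H$ and on no other reflecting hyperplane. Put $K=G_p$ and $S=(\g\cdot p)^\perp$, and identify $S$ with $V/\g\cdot p$. By \cite[Section~1 and Theorem~2.4]{DK}, the inner product is invariant under a maximal compact subgroup of $K$, and $(K,S)$ is polar with Cartan subspace $\h$. Its Weyl group is the stabiliser $W_p=W_H$. The isomorphisms in (P1) and (P3) do not require a connected group. So there are unique elements $u\in\C[S]^K$ and $u_*\in(\Sym S)^K$ that restrict to $z$ and $\xi^\ell$.

For a nonzero holomorphic germ $g$ on $V$ at $p$, let $g^\circ$ be the lowest homogeneous term of $v\mapsto g(p+v)$. If $g$ is semi-invariant under $\g$ and $K$, then $g^\circ$ is a $K$-semi-invariant in $\C[S]$. Indeed, the lowest terms of the equations $\tau(a)(g)\in\C g$ say that $\partial_{a\cdot p}(g^\circ)=0$ for $a\in\g$.

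\begin{proposition}\label{prop:parameter}
Each $\delta_i^\circ$ divides $u$. For $t\in\C$ and $\varphi=u^t\prod_i(\delta_i^\circ)^{\vs_i}$, one has
\[
u_*(\varphi)=\ell^\ell\,b_H(t)\,u^{-1}\varphi .
\]
\end{proposition}

\begin{proof}
By the proof of Lemma~\ref{lem:jacobian}, each $g\in\C[\h]^{W_H}$ is, near $p$, a holomorphic function of the $f_i$. Replacing $f_i$ by $\rr^{-1}(f_i)$ extends $g$ to an invariant germ $\hat g$ on $V$. A nonzero element of $\C[S]^K$ has nonzero restriction to $\h$, so $\hat z^{\,\circ}$ restricts to $z$ and equals $u$. As $\delta/\hat z$ is a unit at $p$, each $\delta_i^\circ$ divides $u$. Hence $\varphi^{-1}u_*(\varphi)$ lies in $\C[S]^K[u^{-1}]$, and it suffices to compute it at the points $v\in\h\smallsetminus H$.

Take $\Delta$ and $L$ as in the proof of Theorem~\ref{thm:existence}, and let $r=\deg h^\vee-\ell$. By \eqref{eq:hvee} we may choose $q\in(\h^*)^{W_H}$ with $c=r!\,c_1(q)\neq0$, and then $\partial_q^r(h^\vee)=c\,\xi^\ell$. Put
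\[
D'=(-\ad\hat q)^r(\Delta),\qquad L'=(-\ad q)^r(L)\in R_H .
\]
Both have order $\ell$. By Lemma~\ref{lem:df}, $d\hat q_p=q$. So the symbol of $D'$ at $p$ is the $K$-invariant $\partial_q^r(\Delta)\in\Sym V$, whose image in $\Sym S$ must be $c\,u_*$. Likewise $\sigma(L')=c\,\xi^\ell$. Thus $L'-c\,\ell^\ell z^{-1}b_H(\theta)$ is an element of $R_H$ of order less than $\ell$, and by \eqref{eq:upper} it lies in $\calV_H$.

Set $\Phi=\hat z^{\,t}\delta^\vs$. At a given point, formula \eqref{eq:rad} involves only a finite jet of $f$, so it holds for holomorphic functions of the invariants. On $\h_{\reg}$ near $p$ we therefore have
\[
\Phi^{-1}D'(\Phi)=z^{-t}L'(z^t)=c\,\ell^\ell b_H(t)z^{-1}+g,
\]
where $g\in\calO_H\cap\C[\h_{\reg}]$ is regular at $p$. Evaluate at $p+\varepsilon v$, multiply by $\varepsilon^\ell$ and let $\varepsilon\to0$. The right side tends to $c\,\ell^\ell b_H(t)/z(v)$. In the rescaled coordinate, $\varepsilon^\ell D'$ tends to the constant coefficient operator $\partial_q^r(\Delta)$, while $\hat z$ and the $\delta_i$, divided by suitable powers of $\varepsilon$, tend to $u$ and the $\delta_i^\circ$. So the left side tends to $c\,\bigl(\varphi^{-1}u_*(\varphi)\bigr)(v)$, as required.
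\end{proof}

\begin{remark}
Write $b_H(t)=\prod_{i=0}^{\ell-1}(t+\lambda_i)$. By \eqref{eq:bkappa} we may take $\kappa_{H,0}=\lambda_0$ and $\kappa_{H,i}=\lambda_i+1-i/\ell$ for $0<i<\ell$. This is the rule of \cite[Section~5]{BLNS}.

Hyperplanes whose slice has rank zero, which conjecturally do not exist, are treated separately there and given the value $\kappa_{H,i}=0$. For such a hyperplane $u=x^\ell$, and $\prod_i(\delta_i^\circ)^{\vs_i}$ is a multiple of $x^\psi$ for some $\psi\in\C$. Proposition~\ref{prop:parameter} then gives $\kappa_{H,i}=\psi/\ell$, which is $0$ when there is no twist.
\end{remark}

\section{The radial parts map: surjectivity}\label{sec:surjectivity}

We finish by deducing \cite[Theorem~1.3]{BLNS}. Part (1) is proved by the argument of \cite{LS1}. Parts (2) and (3) rest on the same theorems of Tevelev and Wallach as in \cite{BLNS}.

\begin{corollary}
The image $R=\rad_\vs(\dd(V)^G)$ equals $\Ak(W)$ if any of the following holds:
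\begin{enumerate}
\item the ring $\Ak(W)$ is simple;
\item $V$ is a symmetric space;
\item $W$ is a Weyl group without factors of type $\mathsf E$ or $\mathsf F$;
\item $W$ has at most one reflecting hyperplane.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $A=\Ak(W)$. Then $\gr R$ is a Poisson subalgebra of $\gr A=\C[\h\times\h^*]^W$. By Lemma~\ref{lem:symbol} it contains the restriction of $\C[V\times V^*]^G$. In particular, it contains $\C[\h]^W$, $(\Sym\h)^W$ and the symbol of the Euler field.

(1) It follows that $\gr A$ is a finite $\gr R$-module, so $A$ is a finite $R$-module on either side. By the surjectivity in Theorem~\ref{thm:existence}, every $a\in A$ satisfies $h^Na,\,ah^N\in R$ for large $N$. Hence $h^NA$ and $Ah^N$ lie in $R$ for some $N$. So $R$ contains the nonzero ideal $Ah^{2N}A$, which equals $A$.

In the other cases $\gr R=\gr A$, which suffices by \eqref{eq:gr}.

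(2) The invariant bilinear form identifies $\h^*\subseteq V^*$ with $\h\subseteq V$. Tevelev's theorem \cite{Te} states that restriction $\C[V\times V]^G\to\C[\h\times\h]^W$ is onto.

(3) By \cite{Wa}, $\C[\h]^W$ and $(\Sym\h)^W$ generate $\C[\h\times\h^*]^W$ as a Poisson algebra; see also the proof of \cite[Proposition~4.9]{EG}.

(4) Here $\C[\h]^W$, $(\Sym\h)^W$ and the Euler symbol already generate $\C[\h\times\h^*]^W$ as a ring.
\end{proof}

\begin{thebibliography}{BLNS}

\bibitem[BLNS]{BLNS} G.~Bellamy, T.~Levasseur, T.~Nevins and J.~T.~Stafford, \emph{Quantum Hamiltonian reduction for polar representations}, arXiv:2109.11467.

\bibitem[BNS]{BNS} G.~Bellamy, T.~Nevins and J.~T.~Stafford, \emph{Invariant holonomic systems on symmetric spaces and other polar representations}, arXiv:2109.11387.

\bibitem[BFM]{BFM} V.~Benedetti, D.~Faenzi and S.~Marchesi, \emph{Derivations tangent to polar discriminants}, arXiv:2611.12413.

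\bibitem[BC1]{BC1} Yu.~Berest and O.~Chalykh, \emph{Quasi-invariants of complex reflection groups}, Compos. Math. \textbf{147} (2011), 965--1002.

\bibitem[BC2]{BC2} Yu.~Berest and O.~Chalykh, \emph{Deformed Calogero--Moser operators and ideals of rational Cherednik algebras}, arXiv:2002.08691.

\bibitem[BEG]{BEG} Yu.~Berest, P.~Etingof and V.~Ginzburg, \emph{Cherednik algebras and differential operators on quasi-invariants}, Duke Math. J. \textbf{118} (2003), 279--337.

\bibitem[BE]{BE} R.~Bezrukavnikov and P.~Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. (N.S.) \textbf{14} (2009), 397--425.

\bibitem[BLLT]{BLLT} M.~Bulois, C.~Lehn, M.~Lehn and R.~Terpereau, \emph{Towards a symplectic version of the Chevalley restriction theorem}, Compos. Math. \textbf{153} (2017), 647--666.

\bibitem[DK]{DK} J.~Dadok and V.~Kac, \emph{Polar representations}, J. Algebra \textbf{92} (1985), 504--524.

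\bibitem[DG]{DG} J.~J.~Duistermaat and F.~A.~Gr\"unbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. \textbf{103} (1986), 177--240.

\bibitem[EG]{EG} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002), 243--348.

\bibitem[HC]{HC} Harish-Chandra, \emph{Invariant differential operators and distributions on a semisimple Lie algebra}, Amer. J. Math. \textbf{86} (1964), 534--564.

\bibitem[LT]{LT} G.~I.~Lehrer and D.~E.~Taylor, \emph{Unitary reflection groups}, Cambridge University Press, 2009.

\bibitem[Le]{Le} T.~Levasseur, \emph{Radial components, prehomogeneous vector spaces, and rational Cherednik algebras}, Int. Math. Res. Not. (2009), 462--511.

\bibitem[LS1]{LS1} T.~Levasseur and J.~T.~Stafford, \emph{Invariant differential operators and an homomorphism of Harish-Chandra}, J. Amer. Math. Soc. \textbf{8} (1995), 365--372.

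\bibitem[LS2]{LS2} T.~Levasseur and J.~T.~Stafford, \emph{Invariant differential operators on the tangent space of some symmetric spaces}, Ann. Inst. Fourier \textbf{49} (1999), 1711--1741.

\bibitem[MR]{MR} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem[Sc]{Sc} G.~W.~Schwarz, \emph{Lifting differential operators from orbit spaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{28} (1995), 253--305.

\bibitem[Te]{Te} E.~A.~Tevelev, \emph{On the Chevalley restriction theorem}, J. Lie Theory \textbf{10} (2000), 323--330.

\bibitem[Wa]{Wa} N.~R.~Wallach, \emph{Invariant differential operators on a reductive Lie algebra and Weyl group representations}, J. Amer. Math. Soc. \textbf{6} (1993), 779--816.

\end{thebibliography}

\end{document}
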